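\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PVC}{\textsc{$p$-Connected Vertex Cover}}
\newcommand{\PEC}{\textsc{$p$-Edge-Connected Vertex Cover}}
\newcommand{\textbox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\title{Highly Connected Vertex Covers:\\ Approximation Ratios Independent of the Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \PVC{} we seek a smallest vertex cover that induces a $p$-vertex-connected subgraph.
Einarson, Gutin, Jansen, Majumdar and Wahlstr\"om asked whether this problem has a constant-factor approximation for every fixed $p\ge 3$.
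We give a deterministic polynomial-time $2.05$-approximation that works for all $p$, even when $p$ is part of the input.
The ratio is within $2.5\%$ of optimal, since the factor-$2$ hardness of \textsc{Vertex Cover} carries over to every fixed $p$.
The algorithm rounds a linear program that has only edge and degree constraints and does not mention connectivity.
For the edge-connectivity version we lower the known ratio $2(p+1)$ to $3$, again with $p$ in the input.
\end{abstract}

\section{Introduction}

A \emph{vertex cover} of a graph is a set of vertices that meets every edge.
A smallest one can be approximated within a factor of $2$, and Savage's depth-first search algorithm~\cite{Savage} achieves the same factor when the cover must be connected.
So connectivity costs nothing in the approximation ratio.
It is natural to ask what happens when the cover must remain connected after several of its vertices or edges fail.

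Einarson et al.~\cite{EGJMW} introduced the following two problems to study this question.
We state them as optimization problems, and we let $p$ be part of the input.

\textbox{\PVC\\[2pt]
\emph{Input:} A simple undirected graph $G$ and an integer $p\ge 2$.\\
\emph{Task:} Find a smallest vertex cover $S$ for which $G[S]$ is $p$-connected.}

\textbox{\PEC\\[2pt]
\emph{Input:} A simple undirected graph $G$ and an integer $p\ge 2$.\\
\emph{Task:} Find a smallest vertex cover $S$ for which $G[S]$ is $p$-edge-connected.}

For the second problem they obtained ratio $2(p+1)$ using Gomory--Hu trees.
For the first they stated, without proof, that a constant ratio is possible when $p=2$, and they left every fixed $p\ge3$ open.
A ratio that grows with $p$ might seem unavoidable.
Making a given cover $p$-connected can take about $p$ new vertices for each old one, and choosing these vertices is a set multicover problem.

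\paragraph{Our results.}
We show that the ratio need not grow with $p$, and that for vertex connectivity it is almost that of plain \textsc{Vertex Cover}.

\begin{theorem}\label{thm:vertex}
\PVC{} has a deterministic polynomial-time $2.05$-approximation algorithm, with $p$ part of the input.
\end{theorem}

The algorithm solves the usual linear program for \textsc{Vertex Cover}, extended by the requirement that each vertex of degree at least $p$ has weight at least $p$ in its neighborhood.
It retains all vertices of large weight and visits the others one by one.
If the current vertex is needed for $p$-connectivity, it stays.
Otherwise it stays with probability proportional to its weight; a potential function makes this choice deterministic.
Because we test connectivity \emph{before} tossing the coin, a needed vertex costs only the part that the linear program has not already paid.
We group the needed vertices by the minimal sets that they separate, and charge this part to distinct neighbors.
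The charging can fail only inside small sets, and there the degree constraints make up almost all of the difference.

Since the linear program ignores connectivity, we also get a structural statement.
It extends to higher connectivity, with a slightly larger constant, the fact that the price of connectivity for vertex covers is at most $2$ (see~\cite{CCFS}).

\begin{corollary}\label{cor:price}
Suppose that $G$ has a $p$-connected vertex cover.
If some vertex cover of size $k$ induces a subgraph of minimum degree at least $p$, then $G$ has a $p$-connected vertex cover of size at most $2.05k$.
\end{corollary}

For edge connectivity we use a different argument, based on extreme points.

\begin{theorem}\label{thm:edge}
\PEC{} has a deterministic polynomial-time $3$-approximation algorithm, with $p$ part of the input.
\end{theorem}

For each fixed $p$, neither problem is easier to approximate than \textsc{Vertex Cover} (Theorem~\ref{thm:hard}).
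That problem is hard to approximate within any constant below $2$.
This was shown by Khot and Regev~\cite{KR} under the Unique Games Conjecture, and a recent preprint~\cite{OpenAI} shows it assuming only $\mathrm{P}\ne\mathrm{NP}$.
Hence the best ratio for \PVC{} lies between $2$ and $2.05$ for every $p$.
We do not close this last gap.

\paragraph{Related Work}
The closest earlier result is the $2(p+1)$-approximation of~\cite{EGJMW}, and we use the feasibility lemmas of that paper.
Vertex sets inducing $p$-connected subgraphs have also been studied in domination problems.
For $p$-connected $m$-dominating sets with $m\ge p$, Zhang et al.~\cite{ZZHD} (unit weights) and Nutov~\cite{Nutov} (arbitrary weights) obtained ratio $O(p\log n)$ in general graphs.
Constant ratios independent of the connectivity have recently been obtained when one pays for \emph{edges} in a spanning subgraph~\cite{KCS}; see also~\cite{BN}.
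Those results do not directly apply here, since one vertex can supply many edges.

Several of our tools are classical.
Uncrossing minimal sides of minimum separators is in the tradition of Mader~\cite{Mader}.
Deciding whether an element matters before tossing its coin is the idea behind the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}, and our potential is a pessimistic estimator in the sense of Raghavan~\cite{Raghavan}.
The proof of Theorem~\ref{thm:edge} combines a variant of the Nemhauser--Trotter decomposition~\cite{NT} with the laminar basis argument used by Jain~\cite{Jain}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation.
Theorem~\ref{thm:vertex} is proved in Section~\ref{sec:vertex} and Theorem~\ref{thm:edge} in Section~\ref{sec:edge}.
Section~\ref{sec:hard} gives the lower bound, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

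\subsection{Sets and Graph Theory}

The input graph is $G=(V,E)$ and $n=|V|$.
For a vector $x$ and a set $A$ we write $x(A)=\sum_{a\in A}x_a$.
For a vertex set $A$ of a graph $H$, let $N_H(A)$ be the set of vertices outside $A$ that have a neighbor in $A$, and let $N_H[A]=A\cup N_H(A)$.
We omit the subscript when $H=G$.
We use the standard inequality
\begin{equation}\label{eq:submod}
|N_H(A\cap B)|+|N_H(A\cup B)|\le |N_H(A)|+|N_H(B)|.
\end{equation}
A set $Y$ can be \emph{matched into} $P$ if its vertices can be assigned distinct neighbors in $P$.

A \emph{separator} is a vertex set whose deletion leaves a disconnected graph.
A graph is \emph{$p$-connected} if it has at least $p+1$ vertices and no separator of size less than $p$.
It is \emph{$p$-edge-connected} if it has at least two vertices and every cut contains at least $p$ edges.
Both properties imply minimum degree at least $p$, and both can be tested in polynomial time.

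\subsection{Feasible Solutions}

A \emph{solution} is a $p$-connected or $p$-edge-connected vertex cover, according to the problem at hand, and $\OPT$ is the smallest size of a solution.
Throughout, $L$ is the set of vertices of degree less than $p$ in $G$.
Every solution avoids $L$, and so it contains $N(L)$.

\begin{proposition}[{\cite[Lemmas 1 and 2]{EGJMW}}]\label{prop:basic}
The following hold for both types of connectivity.
\begin{enumerate}[(a)]
\item Adding a vertex with at least $p$ neighbors to a $p$-(edge-)connected graph gives a $p$-(edge-)connected graph.
\item The graph $G$ has a solution if and only if $V\setminus L$ is a solution.
\end{enumerate}
\end{proposition}

By (b), feasibility can be checked in polynomial time, and we assume from now on that $V\setminus L$ is a solution.
A vertex outside a vertex cover has all its neighbors in the cover, so (a) gives the following \emph{monotonicity}:
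if $S$ is a solution and $S\subseteq S'\subseteq V\setminus L$, then $S'$ is a solution.

\section{Approximation Algorithm for \PVC}\label{sec:vertex}

\subsection{Vertices in Minimum Separators}

We start with the combinatorial lemma behind the charging argument.

\begin{lemma}\label{lem:groups}
Let $H$ be a $p$-connected graph, and let $F$ be a nonempty set of vertices, each of which lies in a separator of size $p$.
Give every $y\in F$ a weight $w_y>0$.
Then there are a vertex $r\in F$, a set $F_0\subseteq F$ with $w(F_0)\le p\,w_r$, a family $\cA$ of nonempty subsets of $V(H)\setminus N_H[r]$, and a partition of $F\setminus F_0$ into sets $F_A$ $(A\in\cA)$ with the following properties, where $P_A=N_H(F_A)\cap A$.
\begin{enumerate}[(a)]
\item $|N_H(A)|=p$ and $F_A\subseteq N_H(A)$.
\item The sets $P_A$ are pairwise disjoint.
\item Every subset of $F_A$ of size at most $|A|$ can be matched into $P_A$. In particular, $P_A=A$ if $|F_A|>|A|$.
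\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in F$ fix a separator $Z_y$ of size $p$ that contains $y$. We have
\[
\sum_{r\in F}\ \sum_{y\in F:\ r\in Z_y} w_y=\sum_{y\in F}w_y\,|Z_y\cap F|\le\sum_{r\in F}p\,w_r .
\]
So there is an $r\in F$ for which $F_0=\{y\in F: r\in Z_y\}$ satisfies $w(F_0)\le p\,w_r$.

Let $U=V(H)\setminus N_H[r]$.
For every nonempty $A\subseteq U$, the set $N_H(A)$ separates $A$ from $r$, and hence $|N_H(A)|\ge p$.
Call $A$ \emph{tight} if equality holds.
By~\eqref{eq:submod}, the intersection of two tight sets is tight whenever it is nonempty.

Let $y\in F\setminus F_0$, and take a component of $H-Z_y$ that does not contain $r$.
Its vertex set lies in $U$.
Its neighborhood is contained in $Z_y$ and has size at least $p$, so it equals $Z_y$.
Thus some tight set has $y$ in its neighborhood.
Let $A_y$ be an inclusion-minimal tight set with this property.
Put $\cA=\{A_y: y\in F\setminus F_0\}$ and $F_A=\{y\in F\setminus F_0: A_y=A\}$.
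Then (a) holds.

For (b), suppose that $t\in P_A\cap P_B$, and let $y\in F_A$ be adjacent to $t$.
The set $A\cap B$ contains $t$, so it is tight.
As $y\notin A$, we have $y\in N_H(A\cap B)$.
The minimality of $A=A_y$ gives $A\subseteq B$.
By symmetry, $A=B$.

For (c), let $Y\subseteq F_A$ and $A'=A\setminus N_H(Y)$.
Every vertex of $N_H(A')$ lies in $N_H(A)\setminus Y$ or in $N_H(Y)\cap A$.
If $A'\neq\emptyset$, this gives $p\le p-|Y|+|N_H(Y)\cap A|$.
If $A'=\emptyset$, then $N_H(Y)\cap A=A$.
In both cases $|N_H(Y)\cap A|\ge\min\{|Y|,|A|\}$, and (c) follows from Hall's theorem.
\end{proof}

\subsection{The Algorithm}

Let $z$ be an optimal solution of the following linear program, and let $\LP=z(V)$.
\[
\begin{array}{lll}
\text{minimize} & z(V) &\\
\text{subject to} & z_u+z_v\ge 1 & \text{for } uv\in E,\\
& z(N(v))\ge p & \text{for } v\in V\setminus L,\\
& z_v=0 & \text{for } v\in L,\\
& 0\le z_v\le 1 & \text{for } v\in V.
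\end{array}
\]
Let $S^\star$ be a vertex cover that induces minimum degree at least $p$.
It avoids $L$.
Every $v\notin L$ has at least $p$ neighbors in $S^\star$, whether or not $v$ belongs to $S^\star$.
So the indicator vector of $S^\star$ is feasible, and
\begin{equation}\label{eq:lp}
\LP\le|S^\star|,\qquad\text{in particular}\qquad \LP\le\OPT .
\end{equation}

Set $\alpha=2.05$, and define
\[
X=\{v\in V:\alpha z_v\ge1\},\qquad I=V\setminus(L\cup X),\qquad T=N(I).
\]
Every edge has an endpoint of weight at least $1/2$, so $X$ is a vertex cover.
Hence $I$ is independent and $T\subseteq X$.
For $y\in I$ and $t\in T$ put
\[
\pi_y=\alpha z_y,\qquad w_y=1-\pi_y,\qquad u_t=1-z_t,\qquad \sigma_t=1-\alpha u_t .
\]
We think of $\pi_y\in[0,1)$ as the part of $y$ that the linear program has paid for, and of $w_y$ as the unpaid part.
The edge constraints give $z_y\ge u_t$ for adjacent $y$ and $t$, so
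\begin{equation}\label{eq:edge}
0<w_y\le\sigma_t\le 1\qquad\text{for all } y\in I,\ t\in N(y).
\end{equation}

The algorithm maintains three disjoint subsets of $I$: the unprocessed vertices $Q$, the \emph{kept} vertices $K$, and the \emph{forced} vertices $F$.
The current solution is $S=X\cup K\cup F\cup Q$.
For $t\in T$ define
\[
D_t=\alpha\bigl(p-z(N(t)\cap X)-|N(t)\cap K|\bigr)-\pi\bigl(N(t)\cap(F\cup Q)\bigr).
\]
A large value of $D_t$ indicates that too many neighbors of $t$ have been discarded.
The potential is
\[
\Psi=|K|+\pi(F\cup Q)+\frac1{23}\sum_{t\in T}e^{0.8D_t}.
\]

\textbox{\textbf{Algorithm 1.}
Start with $Q=I$ and $K=F=\emptyset$.
While $Q\ne\emptyset$, pick any $y\in Q$ and do the following.
\begin{enumerate}
\item If $G[S\setminus\{y\}]$ is not $p$-connected, move $y$ from $Q$ to $F$.
\item Otherwise, either move $y$ from $Q$ to $K$, or delete $y$ from $Q$ (and thus from $S$), whichever gives the smaller value of $\Psi$.
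\end{enumerate}
Output $S$.}

In Step 2 the two values of $\Psi$ are computed with additive error at most $1/(400n)$.
This takes polynomial time because $|D_t|=O(n)$.
Initially $S=V\setminus L$ is a solution.
The set $S$ always contains $X$, and a vertex is deleted only when $p$-connectivity survives.
So the output is a solution.

\subsection{Analysis}

\begin{lemma}\label{lem:potential}
When Algorithm 1 stops, $\Psi\le\pi(I)+|T|/23+1/200$.
\end{lemma}

\begin{proof}
At the start, $D_t=\alpha(p-z(N(t)))\le0$ for all $t\in T$, since $z$ vanishes on $L$.
So the initial potential is at most $\pi(I)+|T|/23$.
Step 1 does not change $\Psi$.

Consider Step 2, and imagine keeping $y$ with probability $\pi_y$.
The expected change in $|K|+\pi(F\cup Q)$ is zero.
For $t\notin N(y)$, the value $D_t$ does not change.
For $t\in N(y)$, it rises by $\pi_y$ and, if $y$ is kept, falls by $\alpha$.
So $e^{0.8D_t}$ is multiplied in expectation by
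\[
e^{0.8\pi_y}\bigl(1-\pi_y+\pi_ye^{-1.64}\bigr)\le\exp\bigl(\pi_y(0.8-1+e^{-1.64})\bigr)\le1,
\]
where we used $e^{1.64}>5$.
Thus one of the two options does not increase $\Psi$.
The option chosen increases it by at most $1/(200n)$, and there are at most $n$ steps.
\end{proof}

The next lemma bounds the unpaid part of the forced vertices.

\begin{lemma}\label{lem:forced}
When Algorithm 1 stops,
$\displaystyle w(F)\le\sum_{t\in T}\Bigl(\sigma_t+\frac1{23}e^{0.8D_t}\Bigr)$.
\end{lemma}

\begin{proof}
All terms on the right are positive, so we may assume that $F\ne\emptyset$.
Let $H=G[S]$ for the final set $S$.
For $y\in F$, the graph $H-y$ is not $p$-connected.
Otherwise $S\setminus\{y\}$ would be a solution, and by monotonicity $y$ would not have been forced.

If $H$ has only $p+1$ vertices, then it is complete.
The independent set $F$ is then a single vertex, and the claim follows from~\eqref{eq:edge}.
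So assume that $H$ has more vertices.
Then each $y\in F$ lies in a separator of $H$ of size $p$, and we apply Lemma~\ref{lem:groups} to $H$, $F$ and $w$.

The vertex $r$ has at least $p$ neighbors, all in $T$.
By~\eqref{eq:edge},
\[
w(F_0)\le p\,w_r\le\sigma(N(r)).
\]
The sets $P_A$ are pairwise disjoint subsets of $T\setminus N(r)$.
It therefore suffices to prove, for each $A\in\cA$, that
\begin{equation}\label{eq:group}
w(F_A)\le\sum_{t\in P_A}\Bigl(\sigma_t+\frac1{23}e^{0.8D_t}\Bigr).
\end{equation}
If $|F_A|\le|A|$, then $F_A$ can be matched into $P_A$, and~\eqref{eq:group} follows from~\eqref{eq:edge}.

Now let $|A|=s$ and $|F_A|=s+j$ with $j\ge1$.
Then $A=P_A\subseteq T$.
Define the excess
\begin{equation}\label{eq:excess}
\Omega=w(F_A)-\sigma(A)=j+\alpha u(A)-\pi(F_A),
\end{equation}
and let $t$ be a vertex of $A$ with the largest value $\sigma_t$.
We will show that $\Omega\le e^{0.8D_t}/23$, which implies~\eqref{eq:group}.

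Match any $s$ vertices of $F_A$ into $A$.
Their total weight is at most $\sigma(A)$.
Each of the other $j$ vertices has a neighbor in $A$, so its weight is at most $\sigma_t$.
Therefore
\begin{equation}\label{eq:crude}
\Omega\le j\sigma_t .
\end{equation}

We next bound $D_t$ from below.
Let $X'=(N(t)\cap X)\setminus A$ and $F'=(N(t)\cap F)\setminus F_A$.
As $A\subseteq X$, the four sets $F_A$, $X'$, $N(t)\cap K$ and $F'$ are disjoint subsets of $N_H(A)$.
Hence
\[
p\ge s+j+|X'|+|N(t)\cap K|+|F'| .
\]
Moreover,
\[
z(N(t)\cap X)\le|X'|+z(A\setminus\{t\})=|X'|+s-1-u(A)+u_t .
\]
Combining these two inequalities gives
\[
p-z(N(t)\cap X)-|N(t)\cap K|\ \ge\ j+1+|F'|+u(A)-u_t .
\]
At termination $Q=\emptyset$, and $\pi(N(t)\cap F)\le\pi(F_A)+|F'|$.
Using~\eqref{eq:excess} and $\alpha u_t=1-\sigma_t$, we obtain
\begin{align*}
D_t&\ge\alpha(j+1)+\alpha u(A)-\pi(F_A)-\alpha u_t+(\alpha-1)|F'|\\
&\ge\alpha(j+1)+(\Omega-j)-(1-\sigma_t)\\
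&=\Omega+(j+\sigma_t)+(\alpha-2)j+\alpha-1 .
\end{align*}
Since $(j-1)(1-\sigma_t)\ge0$, inequality~\eqref{eq:crude} gives $j+\sigma_t\ge1+j\sigma_t\ge1+\Omega$.
Together with $j\ge1$, this yields
\[
D_t\ge2\Omega+2\alpha-2=2\Omega+2.1 .
\]
If $\Omega\le0$ there is nothing to prove.
Otherwise we use $e^x\ge e\,x$ and $1.6\,e^{2.68}>23$ to conclude that
\[
e^{0.8D_t}\ge e^{1.68}\,e^{1.6\Omega}\ge1.6\,e^{2.68}\,\Omega\ge23\,\Omega. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex} and Corollary~\ref{cor:price}]
We show that the output satisfies $|S|\le\alpha\LP$.
Both statements then follow from~\eqref{eq:lp}.

If $I=\emptyset$, then $|S|=|X|\le\alpha\LP$.
Otherwise $T\neq\emptyset$.
By Lemmas~\ref{lem:forced} and~\ref{lem:potential},
\[
|K|+|F|=|K|+\pi(F)+w(F)\le\Psi+\sigma(T)\le\pi(I)+\sigma(T)+\frac{|T|}{20},
\]
because $1/23+1/200<1/20$.
For $t\in T$ we have $1+\sigma_t+1/20=\alpha-\alpha u_t=\alpha z_t$.
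For $v\in X\setminus T$ we have $1\le\alpha z_v$.
Therefore
\[
|S|=|X|+|K|+|F|\le\alpha z(X\setminus T)+\alpha z(T)+\alpha z(I)=\alpha\LP. \qedhere
\]
\end{proof}

The integrality gap of the linear program is thus at most $2.05$.
For every $p$ it is at least $2$: on a complete graph with $n\ge2p+1$ vertices, $z\equiv1/2$ is feasible and $\OPT=n-1$.

\section{Approximation Algorithm for \PEC}\label{sec:edge}

In this section, solutions are $p$-edge-connected vertex covers, and $O$ denotes an optimal one.
The algorithm first selects a vertex cover and then completes it to a solution.
We describe the second step first.

\begin{lemma}\label{lem:complete}
Let $X\subseteq V\setminus L$ be a vertex cover, let $I=V\setminus(L\cup X)$, and let $T=N(I)$.
In polynomial time we can find a set $Y\subseteq I$ such that $X\cup Y$ is a solution and $|Y|\le|I\cap O|+2|T|$.
\end{lemma}

\begin{proof}
If $I=\emptyset$, take $Y=\emptyset$.
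Otherwise $|X|\ge p\ge2$.
For $A\subseteq X$, let $d(A)$ be the number of edges between $A$ and $X\setminus A$.
For $y\in I$, let
\[
g_y(A)=\min\{|N(y)\cap A|,\ |N(y)\setminus A|\}.
\]
These functions are symmetric and submodular on $X$; note that $g_y$ is a concave function of $|N(y)\cap A|$.
Consider the linear program
\[
\text{minimize } x(I)\quad\text{subject to}\quad
d(A)+\sum_{y\in I}x_y\,g_y(A)\ge p\quad(\emptyset\ne A\subsetneq X),\qquad x\in[0,1]^I .
\]
The indicator vector of $Y\subseteq I$ is feasible if and only if $X\cup Y$ is a solution.
Indeed, the left side is then the least size of a cut of $G[X\cup Y]$ that splits $X$ into $A$ and $X\setminus A$.
Any cut that does not split $X$ contains all edges at some vertex of $Y$, and there are at least $p$ of them.
By monotonicity, $X\cup O$ is a solution, so the optimum is at most $|I\cap O|$.

The constraints can be separated by submodular function minimization.
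So we can find an optimal extreme point $x$ in polynomial time~\cite{GLS}.
Let $Y$ be its support.
As all coefficients are nonnegative, $X\cup Y$ is a solution.
At most $|I\cap O|$ coordinates of $x$ equal $1$.
It remains to show that $J=\{y:0<x_y<1\}$ has size at most $2|T|$.

Fix $v_0\in X$.
By symmetry, we need only the constraints with $v_0\notin A$.
Call such a set $A$ \emph{active} if its constraint holds with equality, and put $\chi_A=(g_y(A))_{y\in J}$.
Since $x$ is an extreme point, the vectors of the active sets span $\mathbb{R}^J$.
If two active sets $A$ and $B$ intersect, then submodularity shows that $A\cap B$ and $A\cup B$ are active and that
\begin{equation}\label{eq:uncross}
\chi_A+\chi_B=\chi_{A\cap B}+\chi_{A\cup B}.
\end{equation}

Say that two sets \emph{overlap} if they intersect and neither contains the other.
Let $\cL$ be a maximal family of active sets of which no two overlap, that is, a maximal laminar family.
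We claim that its vectors span $\mathbb{R}^J$.
If not, choose an active set $A$ whose vector is outside their span and which overlaps as few members of $\cL$ as possible.
By maximality, $A$ overlaps some $B\in\cL$.
By laminarity, any member of $\cL$ that overlaps $A\cap B$ or $A\cup B$ also overlaps $A$, while $B$ overlaps neither of these two sets.
So $\chi_{A\cap B}$ and $\chi_{A\cup B}$ lie in the span, which contradicts~\eqref{eq:uncross}.

Finally, $\chi_A$ depends only on $A\cap T$, and it is zero if $A\cap T=\emptyset$.
The sets $A\cap T$ with $A\in\cL$ form a laminar family on $T$, which has at most $2|T|$ distinct nonempty members.
Hence $|J|\le2|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $B=N(L)$ and $W=V\setminus(L\cup B)$.
Recall that $B\subseteq O$.
For $J\subseteq W$, let $\Gamma(J)$ be the set of vertices of $W$ that have a neighbor in $J$; this set may intersect $J$.
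The function
\[
f(J)=|J|-2|\Gamma(J)|
\]
is supermodular, so a maximizer $I$ can be found in polynomial time~\cite{GLS}.

The set $I$ is independent.
Otherwise $Z=I\cap\Gamma(I)$ is nonempty and $\Gamma(I\setminus Z)\subseteq\Gamma(I)\setminus Z$, which gives $f(I\setminus Z)\ge f(I)+|Z|$.
The set $L$ is independent because $V\setminus L$ is a vertex cover, and no edge joins $L$ to $I$.
So $X=V\setminus(L\cup I)$ is a vertex cover.
We apply Lemma~\ref{lem:complete} and output $X\cup Y$.

Put $R=\Gamma(I)$ and $M=W\setminus(I\cup R)$.
Then $X$ is the disjoint union of $B$, $R$ and $M$, and $N(I)\subseteq B\cup R$.
Since $O$ is a vertex cover, we have
\[
\Gamma(I\setminus O)\subseteq R\cap O\qquad\text{and}\qquad\Gamma\bigl(I\cup(M\setminus O)\bigr)\subseteq R\cup(M\cap O).
\]
Comparing $f(I)$ with $f(I\setminus O)$ and with $f(I\cup(M\setminus O))$ therefore gives
\[
2|R\setminus O|\le|I\cap O|\qquad\text{and}\qquad|M\setminus O|\le2|M\cap O|.
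\]
It follows that
\begin{align*}
|X\cup Y|&\le3|B|+3|R|+|M|+|I\cap O|\\
&\le3|B|+3|R\cap O|+3|M\cap O|+\tfrac52|I\cap O|\ \le\ 3|O|. \qedhere
\end{align*}
\end{proof}

\section{Hardness proofs}\label{sec:hard}

The following reduction is routine.
We include it to show that the constant $2$ is a barrier for every $p$.

\begin{theorem}\label{thm:hard}
Fix $p\ge2$ and $1\le\rho<\rho'$.
A polynomial-time $\rho$-approximation for \PVC{} or \PEC{} gives a polynomial-time $\rho'$-approximation for \textsc{Vertex Cover}.
\end{theorem}

\begin{proof}
Let $G$ have vertex cover number $\tau\ge1$.
Take $q$ disjoint copies of $G$, and add a clique on $p+1$ vertices that are adjacent to all vertices of the copies.
By Proposition~\ref{prop:basic}(a), the clique together with a minimum vertex cover of each copy is a solution for both problems.
Its size is $q\tau+p+1$.
Every solution contains a vertex cover of each copy.
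For a $\rho$-approximate solution, the smallest of these covers has size at most $\rho\,(1+(p+1)/q)\,\tau$.
This is at most $\rho'\tau$ for a large enough constant $q$.
\end{proof}

By~\cite{OpenAI}, it is NP-hard to approximate \textsc{Vertex Cover} within any fixed factor below $2$.
So the same holds for both of our problems, for each fixed $p$.
Theorems~\ref{thm:vertex} and~\ref{thm:edge} do not depend on that result.

\section{Conclusions}\label{sec:conc}

We have shown that \PVC{} can be approximated within $2.05$ and \PEC{} within $3$, however large $p$ is.
Two questions remain.

The first is whether \PVC{} admits ratio exactly $2$.
In our analysis, the entire loss beyond $2$ comes from the groups with $|F_A|>|A|$ in Lemma~\ref{lem:forced}.
We have not optimized the constants, and we do not know how to remove this loss.

The second is whether the ratio for \PEC{} can be brought close to $2$.
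Lemma~\ref{lem:groups} does not carry over to edge connectivity, since many edges of a minimum cut may share an endpoint.

\end{document}
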